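# Stability of lagrangians and stability of EPW-sextics

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Grady compactified the moduli space of double EPW-sextics by the GIT quotient $\mathfrak M$ of the lagrangian Grassmannian of $\bigwedge^3\mathbb C^6$. He described the stable points by flag conditions and raised the problem of characterizing (semi)stability geometrically. We prove that a lagrangian is semistable, or stable, exactly when its EPW-sextic is semistable, or stable, as a hypersurface in $\mathbb P^5$. Closed orbits correspond as well, with one exception, the triple quadric. Thus $\mathfrak M$ is the normalization of a closed subvariety of the GIT moduli space of sextic fourfolds. For the quartic section of $\mathrm{Gr}(3,6)$ attached to a lagrangian, the correspondence has no exception. The main step is a description of the limits of these hypersurfaces.

## 0 Introduction

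Double EPW-sextics form one of the few explicit locally complete families of polarized hyperkähler fourfolds [EPW, OG1]. Let $V$ be a complex vector space of dimension $6$ with a volume form. Wedge product gives a symplectic form $(\,,)$ on $\bigwedge^3V$, and we let $\mathbb{LG}$ be the Grassmannian of lagrangian subspaces. For $A\in\mathbb{LG}$ put
$$Y_A:=\{[v]\in\mathbb P(V)\mid A\cap F_v\neq0\},\qquad F_v:=v\wedge\textstyle\bigwedge^2V .$$
With its determinantal scheme structure, $Y_A$ is either $\mathbb P(V)$ or a sextic hypersurface, called an *EPW-sextic*. In the second case it has a natural double cover $X_A$.

In [OG3] O'Grady studied the compactification $\mathfrak M:=\mathbb{LG}/\!/\mathrm{SL}(V)$ of the moduli space of smooth $X_A$'s. He proved that the non-stable locus is the union of twelve strata defined by flag conditions, and he found the components of the GIT boundary. In analogy with Laza's theorem on cubic fourfolds [La], he also showed that $A$ is stable if certain plane sextic curves attached to it have simple singularities. He offered this last result as a partial answer to the problem of reading (semi)stability off the geometry of $X_A$. The later papers [OG4, LO] concern the period map of $\mathfrak M$, which we do not study here.

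For cubic fourfolds the GIT problem is by definition the one for the hypersurface. Here the hypersurface is only a covariant of $A$. It is formal that $A$ is (semi)stable if $Y_A$ is, but the converse can fail for determinantal covariants: the net of skew-symmetric $3\times3$ matrices is semistable, and its determinant vanishes identically. It was known that $Y_A\ne\mathbb P(V)$ for semistable $A$ [OG3, Cor. 2.4.6], and that $Y_A$ is stable for general $A$ [OG1, §6]. Our main result is the following.

**Theorem 0.1.** *Let $A\in\mathbb{LG}$.*

1. *$A$ is semistable if and only if $Y_A$ is a semistable sextic.*
2. *$A$ is stable if and only if $Y_A$ is a stable sextic.*
3. *If $A$ is polystable, so is $Y_A$. If $Y_A$ is polystable and is not a triple quadric, then $A$ is polystable.*

The map $X_A\to\mathbb P(V)$ pushes the fundamental cycle forward to $2Y_A$. So $A$ is (semi)stable exactly when this cycle is Chow (semi)stable, which is a characterization of the kind sought in [OG3]. By [ADL, Thm. 1.4], it follows that $A$ is semistable exactly when $(\mathbb P(V),cY_A)$ is K-semistable for $0<c\ll1$. It also follows that O'Grady's twelve flag conditions describe precisely the non-stable EPW-sextics.

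**Corollary 0.2.** *The assignment $A\mapsto Y_A$ defines a finite morphism $\mathfrak M\to|\mathcal O_{\mathbb P(V)}(6)|/\!/\mathrm{SL}(V)$, which is the normalization of its image.*

The exception in Theorem 0.1(3) does occur, and the morphism of Corollary 0.2 is not injective; see Subsection 4.3. We do not determine all of its fibres.

The proof rests on a description of the limits of EPW-sextics.

**Theorem 0.3.** *Let $Y\subset\mathbb P(V)$ be a limit of EPW-sextics which is not itself an EPW-sextic. Then one of the following holds:*

1. *$Y$ is a cone;*
2. *$Y$ has multiplicity at least $4$ along a plane;*
3. *$Y$ has multiplicity $3$ along a plane, and its leading form there is the cube of a bilinear form.*

*In particular, every stable limit of EPW-sextics is an EPW-sextic.*

The method also applies to the degeneracy locus that underlies the EPW cubes of Iliev, Kapustka, Kapustka and Ranestad [IKKR]:
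$$Z_A:=\{U\in\mathrm{Gr}(3,V)\mid A\cap S_U\ne0\},\qquad S_U:=\textstyle\bigwedge^2U\wedge V .$$
This is either $\mathrm{Gr}(3,V)$ or a quartic section of it. Here no exception arises.

**Theorem 0.4.** *A lagrangian $A$ is semistable, polystable or stable if and only if $Z_A$ is a divisor with the same property. The map $\mathbb{LG}^{ss}\to|\mathcal O_{\mathrm{Gr}(3,V)}(4)|^{ss}$ is finite.*

Section 1 collects the known results that we use. Section 2 treats limits. O'Grady observed in [OG2] that if $Y_A=\mathbb P(V)$ then $\mathbb P(V)$ is swept out by pairwise incident planes, and he analyzed such planes with Morin's theorem [Mo]. We carry out his first-order computation on a one-parameter family of lagrangians, modulo the largest elementary divisor of the family. This produces planes that control the limiting hypersurface. Section 3 shows that only one point of $\mathfrak M$ lies over the triple quadric, by an extremal argument in the spirit of Kempf [Ke]. Section 4 proves the results stated above.

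**Notation and conventions.** We write $\omega_A$ for a generator of $\bigwedge^{10}A$. A *plane* is an element of $\mathrm{Gr}(3,V)$, or its projectivization. We put $\Theta_A:=\{W\in\mathrm{Gr}(3,V)\mid\bigwedge^3W\subset A\}$; any two planes of $\Theta_A$ meet. Stability always refers to $\mathrm{SL}(V)$. *Polystable* means semistable with orbit closed in the semistable locus. Two semistable points are *equivalent* if they have the same image in the quotient. In references to [OG3], its introduction is Section 0.

## 1 Preliminaries

### 1.1 The two degeneracy loci

For a plane $W$ the space $S_W$ is lagrangian. We identify $S_W/\bigwedge^3W$ with $T_W\mathrm{Gr}(3,V)=\mathrm{Hom}(W,V/W)$. We treat two cases together.

- **(s)** $G=\mathbb P(V)$, $d=6$, $L_{[v]}=F_v$, and $\mathcal J=\{([v],W)\mid v\in W\}$.
- **(q)** $G=\mathrm{Gr}(3,V)$, $d=4$, $L_U=S_U$, and $\mathcal J=\{(U,W)\mid\dim U\cap W=2\}$.

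In both cases $L\subset\bigwedge^3V\otimes\mathcal O_G$ is a lagrangian subbundle with determinant $\mathcal O_G(-d)$, and $\mathcal J\subset G\times\mathrm{Gr}(3,V)$ is an $\mathrm{SL}(V)$-orbit. If $(x,W)\in\mathcal J$ then $\bigwedge^3W\subset L_x$. The space $T_{x,W}:=(L_x\cap S_W)/\bigwedge^3W$ is the tangent space at $W$ to the fibre of $\mathcal J$ over $x$. Explicitly,
$$T_{[v],W}=\{\tau\mid\tau(v)=0\},\qquad T_{U,W}=\{\tau\mid\tau(U\cap W)\subset(U+W)/W\}.\tag{1.1}$$

Wedge product with $\det L$ defines an equivariant linear map
$$\Phi\colon\textstyle\bigwedge^{10}(\bigwedge^3V)\to H^0(\mathcal O_G(d)).$$
The zero scheme $D_A$ of $\Phi(\omega_A)$ is $Y_A$ in case (s) and $Z_A$ in case (q). Let $\Gamma\subset\mathbb{LG}\times|\mathcal O_G(d)|$ be the closure of the graph of $A\mapsto D_A$. We call $(A,D)\in\Gamma$ *exceptional* if $D_A=G$. At every other point of $\Gamma$ we have $D=D_A$.

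### 1.2 Gradings

A *grading* is a diagonalizable endomorphism $\lambda$ of $V$ with real eigenvalues and trace zero. The form $\mathrm{tr}(\lambda\nu)$ is positive definite on any space of commuting gradings, and we write $\|\lambda\|^2=\mathrm{tr}\,\lambda^2$.

Let $y\ne0$ be a vector in a representation of $\mathrm{SL}(V)$. We denote by $\mu(y,\lambda)$ the lowest $\lambda$-weight occurring in $y$, and by $y_\lambda$ the component of that weight. This is the sign convention of [OG3]. We have $[y_\lambda]=\lim_{s\to+\infty}e^{-s\lambda}[y]$. If $y$ is semistable then $\mu(y,\lambda)\le0$, and in case of equality $y_\lambda$ is semistable and equivalent to $y$. We use the same notation for subspaces, through their Plücker vectors. If $\lambda$ and $\nu$ commute and $0<\epsilon\ll1$, then
$$y_{\lambda+\epsilon\nu}=(y_\lambda)_\nu,\qquad\mu(y,\lambda+\epsilon\nu)=\mu(y,\lambda)+\epsilon\,\mu(y_\lambda,\nu).\tag{1.2}$$

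Given complementary planes $U,U'$, let $\sigma=\sigma_{U,U'}$ be the grading equal to $1$ on $U$ and to $-1$ on $U'$. If a sextic form $f$ has multiplicity $m$ along $\mathbb P(U)$, then
$$\mu(f,\sigma)=2m-6.\tag{1.3}$$
The component $f_\sigma$ is a form of bidegree $(6-m,m)$ on $U\times V/U$, the *leading form* of $f$ along $\mathbb P(U)$.

We will use Luna's criterion [Lu]: if a reductive subgroup $H<\mathrm{SL}(V)$ fixes $y$, then the orbit $\mathrm{SL}(V)y$ is closed if and only if the orbit of $y$ under the normalizer of $H$ is closed.

### 1.3 Known results on incident planes

**Theorem 1.1** (Morin [Mo]; see also [OG2]). *An irreducible family of pairwise incident planes in $\mathbb P(V)$ is contained in one of the following families:*

- *(a) the planes through a point;*
- *(b) the planes in a hyperplane;*
- *(c) the planes meeting a fixed plane in at least a line;*
- *(d) a ruling of a smooth quadric;*
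- *(e) the tangent planes of a Veronese surface;*
- *(f) the planes of the conics on a Veronese surface.*

**Proposition 1.2** ([OG2, Prop. 2.3, Cor. 2.5]). *Suppose that $[v]\in Y_A$ lies on no plane of $\Theta_A$. For $u\in V$ define a quadratic form on $A\cap F_v$ by*
$$\varphi_u(v\wedge\beta):=\mathrm{vol}(v\wedge u\wedge\beta\wedge\beta).$$
*The $\varphi_u$ have no common non-trivial zero, and the tangent cone of $Y_A$ at $[v]$ has equation $\det\varphi_u=0$.*

We recall some special lagrangians from [OG3, §§2.4, 4.4, 4.5]. Write $V=\bigwedge^2E$ with $\dim E=4$, and let $\mathcal Q=V(q)$ be the Plücker quadric. The Hodge star of $q$ decomposes $\bigwedge^3V$ into two lagrangian eigenspaces, $A_+=S^2E$ and $A_-=S^2E^\vee$. The squares $y^2\in A_+$ and $\xi^2\in A_-$ are the Plücker vectors of the planes $y\wedge E$ and $\bigwedge^2\ker\xi$. We have $Y_{A_\pm}=3\mathcal Q$.

Fix a non-degenerate $\kappa\in S^2E^\vee$, with dual form $\kappa^\vee\in S^2E$. The lagrangians
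$$A_{\mathbf x}:=\mathrm{Ann}(\kappa)\oplus\langle x_0\kappa^\vee+x_1\kappa\rangle,\qquad\mathbf x=[x_0,x_1]\in\mathbb P^1,$$
form a pencil through $A_+$. All its members are semistable [OG3, Prop. 4.4.4].

Finally, families (e) and (f) span inequivalent polystable lagrangians $A_k$ and $A_h$. Both have sextic $2\mathcal V_2$, where $\mathcal V_2$ is the secant cubic of the Veronese surface. By Luna's criterion, $3\mathcal Q$ and $2\mathcal V_2$ are polystable.

**Proposition 1.3** ([OG3, Lemma 6.1.8]). *A semistable $A$ with $\dim\Theta_A\ge2$ is equivalent to $A_k$, to $A_h$, or to some $A_{\mathbf x}$.*

## 2 Limits of degeneracy loci

### 2.1 The main result of the section

**Theorem 2.1.** *Let $(A,D)\in\Gamma$ be exceptional. In case (q), $D$ is unstable. In case (s), one of the following holds.*

1. *$D$ is a cone.*
2. *$D$ has multiplicity at least $4$ along a plane.*
3. *There are a plane $U$ and a non-zero linear map $\phi\colon V/U\to\bigwedge^2U$ such that $v\wedge\phi(\bar v)\in A$ for all $v\in V$. Moreover $D$ has multiplicity $3$ along $\mathbb P(U)$, with leading form proportional to $(u\wedge\phi(\bar v))^3$.*

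Here $\bar v$ is the class of $v$ in $V/U$, and we identify $\bigwedge^3U$ with $\mathbb C$. The exceptional point $(A,D)$ is fixed throughout the section.

### 2.2 Elementary divisors

Let $R=\mathbb C[[t]]$. By the definition of $\Gamma$, there is a lagrangian direct summand $\mathcal A\subset\bigwedge^3V\otimes R$, reducing to $A$, such that the natural map $\psi\colon\mathcal A\otimes\mathcal O_G\to L^\vee\otimes R$ satisfies
$$\det\psi=t^n(f_0+tf_1+\cdots),\qquad D=V(f_0).$$
Since $(A,D)$ is exceptional, $n>0$.

Let $t^{e_1},\dots,t^{e_{10}}$, with $e_1\le\dots\le e_{10}$, be the elementary divisors of $\psi$ over $\mathbb C(G)[[t]]$. Put $e:=e_{10}>0$, and let $r$ be the number of indices $j$ with $e_j=e$. A subscript $e$ on a ring or module denotes reduction modulo $t^e$.

All $j\times j$ minors of $\psi$ are divisible by $t^{e_1+\dots+e_j}$. Let $\Omega\subset G$ be the dense open set where, for each $j\le10-r$, one of the resulting quotients is a unit.

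A *lift* of $x\in G$ is an $R$-point $\mathbf x$ of $G$ reducing to $x$. Let $e_j(\mathbf x)\le\infty$ be the exponents of the elementary divisors of $\psi(\mathbf x)$. For any choice of lift,
$$x\in\Omega\iff e_j(\mathbf x)=e_j\ \text{ for all }j\le10-r,\tag{2.1}$$
and
$$\mathcal K(\mathbf x):=\mathcal A_e\cap(L_{\mathbf x})_e\cong\bigoplus_jR/(t^{\min(e_j(\mathbf x),e)}).\tag{2.2}$$

**Claim 2.2.** *There is a rank $r$ subbundle $I\subset L|_\Omega$, with a regular quadratic form $B$, having the following properties.*

1. *$D|_\Omega$ is the divisor of $\det B$.*
2. *If $\mathbf x$ lifts $x\in\Omega$, then $\mathcal K(\mathbf x)\cong\bigoplus_jR/(t^{e_j})$, and the image of $\mathcal K(\mathbf x)$ in $\bigwedge^3V$ is $I_x$.*
3. *If moreover $a+t^e\gamma\in L_{\mathbf x}$ with $a\in\mathcal A$, and $\alpha$ is the reduction of $a$, then $B_x(\alpha)=(\gamma,a)\bmod t$.*
4. *Locally, $I$ has a frame which lifts to sections of $L\otimes R_e$ with values in $\mathcal A_e$.*

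*Proof.* Choose a lagrangian $A'$ transversal to $A$ and to $L_x$. Define a quadratic form on $\bigwedge^3V\otimes R$ by $M(a+a')=(a',a)$ for $a\in\mathcal A$ and $a'\in A'\otimes R$. Near $x$, projection identifies $L\otimes R$ with $\mathcal A\otimes\mathcal O_G$. Under this identification $\psi$ is, up to sign, the symmetric map associated with $M|_L$.

Since $x\in\Omega$, we can split off rank one forms successively, over $\mathcal O(\mathcal U)[[t]]$ for a small affine neighbourhood $\mathcal U$ of $x$. We get
$$M|_L\cong\mathrm{diag}(c_1t^{e_1},\dots,c_{10-r}t^{e_{10-r}})\oplus t^eM',\tag{2.3}$$
where the $c_j$ are units. Let $I$ be the reduction of the last summand, and $B$ the reduction of $M'$.

Items (1), (2) and (4) follow at once. For (3), the $j$-th coordinate of $a+t^e\gamma$ is divisible by $t^{e-e_j}$. Hence the first summand of (2.3) contributes a multiple of $t^{e+1}$ to $M(a+t^e\gamma)$, and $M(a+t^e\gamma)\equiv t^e(\gamma,a)$ modulo $t^{e+1}$. Items (2) and (3) show that the local constructions glue. ∎

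### 2.3 Propagation along planes

Let $\mathbb P(I)^0$ be all of $\mathbb P(I)$ in case (s). In case (q), let it be the set of $(U,[\alpha])$ with $\alpha\notin\bigwedge^3U$. This open set is non-empty, because $A$ does not contain $\bigwedge^3U$ for general $U$.

**Lemma 2.3.** *Let $(x,[\alpha])\in\mathbb P(I)^0$. Then $\alpha$ generates $\bigwedge^3W$ for a plane $W$ with $(x,W)\in\mathcal J$. Moreover, let $\boldsymbol\alpha$ be a local section of $L\otimes R_e$ with values in $\mathcal A_e$, reducing to $\alpha$ at $x$. Then $\boldsymbol\alpha$ is decomposable over $\mathcal O_G\otimes R_e$ near $x$.*

*Proof.* Such a section exists by Claim 2.2(4). Each of its first derivatives $\dot{\boldsymbol\alpha}$ again has values in $\mathcal A_e$, so $(\boldsymbol\alpha,\dot{\boldsymbol\alpha})=0$.

In case (s) write $\boldsymbol\alpha=v\wedge\beta$. The identity becomes $v\wedge\dot v\wedge\beta\wedge\beta=0$ for every $\dot v$. Thus $\beta\wedge\beta=0$ modulo $v$, and these are the Plücker equations.

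In case (q) choose a local frame $u_1,u_2,u_3$ of $U$, and write
$$\boldsymbol\alpha=y_1\wedge u_2\wedge u_3+u_1\wedge y_2\wedge u_3+u_1\wedge u_2\wedge y_3.$$
Moving only $u_3$ gives $2\,y_1\wedge u_2\wedge u_3\wedge u_1\wedge y_2\wedge\dot u_3=0$ for every $\dot u_3$. By symmetry, $y_i\wedge y_j=0$ modulo $U$ for all $i,j$. One of the $y_i$ is non-zero modulo $U$ and $t$, so the other two are multiples of it modulo $U$. After a change of frame, $\boldsymbol\alpha=u_1\wedge u_2\wedge y$. ∎

We obtain a morphism $\pi\colon\mathbb P(I)^0\to\mathrm{Gr}(3,V)$. Let $\Theta\subset\Theta_A$ be the closure of its image. It is irreducible. The next lemma is the key step.

**Lemma 2.4.** *Let $W=\pi(x,[\alpha])$, and let $T\subset\mathrm{Hom}(W,V/W)$ be the image of $d\pi$ at $(x,[\alpha])$.*

1. *$T+T_{x,W}=\mathrm{Hom}(W,V/W)$.*
2. *Suppose that $(x',W)\in\mathcal J$ and $T+T_{x',W}=\mathrm{Hom}(W,V/W)$. Then $x'\in\Omega$, $\alpha\in I_{x'}$ and $B_{x'}(\alpha)=B_x(\alpha)$.*

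*Proof.* (1) The subvariety $\mathbb P(I)^0\subset\mathcal J$ is submersive over $G$. So its tangent space and that of the fibre over $x$ together span the tangent space of $\mathcal J$. The latter surjects onto $T_W\mathrm{Gr}(3,V)$.

(2) By Claim 2.2(4) and Lemma 2.3, $\pi$ lifts locally to a morphism over $R_e$ whose Plücker vector has values in $\mathcal A_e$. Let $\mathcal W\subset V\otimes R_e$ be its value at $(x,[\alpha])$, and put
$$\mathcal T:=\mathcal A_e\cap S_{\mathcal W}.$$
This module contains the Plücker vector and its first derivatives. Therefore its image in $S_W$ contains the preimage of $T$.

Lift $\mathcal W$ to an $R$-point $\widetilde{\mathcal W}$ of $\mathrm{Gr}(3,V)$. Since $\mathcal J\to\mathrm{Gr}(3,V)$ is smooth, there are lifts $\mathbf x,\mathbf x'$ of $x,x'$ such that $(\mathbf x,\widetilde{\mathcal W})$ and $(\mathbf x',\widetilde{\mathcal W})$ are $R$-points of $\mathcal J$. Let $\mathbf y$ be either of these lifts.

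By homogeneity of $\mathcal J$, the module $(L_{\mathbf y})_e\cap S_{\mathcal W}$ is a direct summand of $S_{\mathcal W}$. Its corank $c$ is $3$ in case (s) and $4$ in case (q). Item (1), the hypothesis on $x'$, and Nakayama's lemma give
$$\mathcal T+\big((L_{\mathbf y})_e\cap S_{\mathcal W}\big)=S_{\mathcal W}.$$
The module $\mathcal K(\mathbf y)$ is orthogonal to both terms on the left. Hence it lies in $S_{\mathcal W}^\perp=S_{\mathcal W}$, and we get an exact sequence
$$0\to\mathcal K(\mathbf y)\to\mathcal T\to R_e^{\,c}\to0 .$$
The sequence splits, and $\mathcal T$ does not depend on $\mathbf y$. By the structure theorem for $R_e$-modules, $\mathcal K(\mathbf x')\cong\mathcal K(\mathbf x)$. Now (2.1) and (2.2) show that $x'\in\Omega$.

Finally, a generator of $\bigwedge^3\widetilde{\mathcal W}$ that lifts $\alpha$ lies in both $L_{\mathbf x}$ and $L_{\mathbf x'}$, and it has the form $a+t^e\gamma$ with $a\in\mathcal A$. Claim 2.2(2) and (3) give the remaining assertions. ∎

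In case (s), the condition $T+T_{[w],W}=\mathrm{Hom}(W,V/W)$ reads $T(w)=V/W$.

### 2.4 Planes through a point

**Proposition 2.5.** *Suppose that all planes of $\Theta$ contain a vector $v_0\neq0$. Then $D$ is unstable, and in case (s) it is a cone.*

*Proof.* Projection from $v_0$ maps the set of $x\in G$ not containing $v_0$ onto $\mathbb P(V/v_0)$ or onto $\mathrm{Gr}(3,V/v_0)$. Take $x\in\Omega\setminus D$ in this set, and let $x'$ be any point of the same fibre.

Let $0\ne\alpha\in I_x$. Its plane $W$ contains $v_0$, so $(x,[\alpha])\in\mathbb P(I)^0$ and $(x',W)\in\mathcal J$. Every element of $T$ kills $v_0$. By (1.1), the transversality condition of Lemma 2.4 is therefore the same for $x$ and $x'$:

- in case (s), $T(v+sv_0)=T(v)$;
- in case (q), it says that $T\to\mathrm{Hom}(W/v_0,\,V/(U+v_0))$ is onto.

Hence $x'\in\Omega$, $I_{x'}=I_x$ and $B_{x'}=B_x$. Claim 2.2(1) gives $x'\notin D$. Thus $D$ misses the general fibre.

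Write $V=\langle v_0\rangle\oplus V_0$, and decompose the Plücker vector of a general $x$ as $p_0+v_0\wedge p_1$. The polynomial $s\mapsto f_0(p_0+s\,v_0\wedge p_1)$ has no root, so it is constant. Thus $f_0$ depends only on $p_0$. It is then an eigenvector of positive weight for the grading $(5,-1,\dots,-1)$. ∎

### 2.5 Planes meeting a fixed plane in a line

**Proposition 2.6.** *In case (s), suppose that $\dim W\cap U\ge2$ for a fixed plane $U$ and all $W\in\Theta$. Suppose also that the planes of $\Theta$ have no common point. Then Item (2) or Item (3) of Theorem 2.1 holds.*

*Proof.* Let $m$ be the multiplicity of $D$ along $\mathbb P(U)$, and let $P\supset U$ be a general subspace of dimension $4$. Then $\mathbb P(U)$ has multiplicity $m$ in the surface $D\cap\mathbb P(P)$. Put
$$P^0:=(\mathbb P(P)\cap\Omega)\setminus\mathbb P(U).$$
Every plane coming from $\mathbb P(I)|_{P^0}$ lies in $P$. Let $\Theta_P\subset\mathbb P(\bigwedge^3P)=\mathbb P(P^\vee)$ be the closure of the set of these planes.

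*Step 1: $\Theta_P$ is a linear space of dimension $r$.* The incidence variety
$$\{([w],W)\in P^0\times\Theta_P\mid w\in W\}$$
is irreducible, and it contains $\mathbb P(I)|_{P^0}$ as a closed subset dominating $\Theta_P$. By Lemma 2.4, every non-empty fibre of that subset over $\Theta_P$ is dense in $\mathbb P(W)$. So the two varieties coincide:
$$\mathbb P(I_w)=\{W\in\Theta_P\mid w\in W\}\qquad\text{for }[w]\in P^0.\tag{2.4}$$
Thus a general hyperplane section of $\Theta_P$ is a linear space of dimension $r-1$. It follows that $\Theta_P=\mathbb P(N)$ with $\dim N=r+1$. In other words, $\Theta_P$ consists of the planes of $P$ containing a subspace $K$ of dimension $3-r$.

*Step 2: if $W\in\Theta_P$ meets $P^0$, then $\mathbb P(W)\setminus(\mathbb P(U)\cup\mathbb P(K))\subset\Omega$. Moreover, for $\alpha\in\bigwedge^3W$, the value $B_w(\alpha)$ is constant on this set.*

Choose $[v]\in\mathbb P(W)\cap P^0$, and let $T$ be as in Lemma 2.4. It suffices to show that $T(w)=V/W$ for $w\in W\setminus(U\cup K)$.

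By (2.4), $T$ contains $T_W\Theta_P=\mathrm{Hom}(W/K,P/W)$. So $T(w)\supset P/W$. On the other hand $T\subset T_{U,W}$, because all planes of $\Theta$ meet $\mathbb P(U)$ in at least a line. Write $w=cv+u$ with $c\ne0$ and $u\in W\cap U$. By (1.1), $T(w)$ and $T(v)$ have the same image in $V/P$. This image is all of $V/P$ by Lemma 2.4(1). Hence $T(w)=V/W$.

Consequently $\alpha\mapsto B_w(\alpha)$ is a regular function $B_P$, homogeneous of degree $2$, on the set of $\alpha\in N$ whose plane meets $P^0$.

*Step 3: the case $r\ge2$.* Any two points of $\mathbb P(P)$ lie on a plane of $\Theta_P$. By Step 2, $P^0$ is the complement of $\mathbb P(U)\cup\mathbb P(K)$. So $B_P$ is regular on $N$ away from $N\cap\bigwedge^3U$, which has codimension at least $2$. Hence $B_P$ is a quadratic form on $N$.

By (2.4), $I_w$ is the hyperplane of $N$ defined by evaluation at $w$. The discriminant of $B_P$ on this hyperplane is the adjugate of $B_P$ evaluated at $w$, which is a quadratic form in $w$. By Claim 2.2(1), $D\cap\mathbb P(P)$ agrees with a quadric on $P^0$. Since $\mathbb P(K)$ is at most a point, $m\ge4$.

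*Step 4: the case $r=1$.* Now $\Theta_P$ is the pencil of planes through the line $\mathbb P(K)$. By Step 2, a general plane of the pencil meets $D$ only inside $\mathbb P(U)\cup\mathbb P(K)$. Therefore
$$f_0|_P=\ell^m\,\ell_1\cdots\ell_{6-m},\tag{2.5}$$
where $\ker\ell=U$, and each $\ker\ell_i$ is a plane of the pencil different from $U$.

For general $v\in V$, the line $I_v$ is spanned by $\alpha(v):=v\wedge\phi(v)$. Here $\phi\colon V\to\bigwedge^2U$ is a homogeneous polynomial map with coprime components. Its degree $k$ is positive, because the planes of $\Theta$ have no common point.

*Suppose that $K\subset U$.* Then $[\phi]$ is constant on the general $P$, so $\phi$ depends only on $\bar v$. By (2.5), the leading form of $f_0$ is
$$c(\bar v)\,\big(u\wedge\phi(\bar v)\big)^{6-m}$$
for some rational function $c$. By Gauss's lemma $c$ is a polynomial. Comparing degrees in $\bar v$ gives $m=\deg c+k(6-m)$. So either $m\ge4$, or else $m=3$, $k=1$ and $c$ is constant. The second alternative is Item (3) of Theorem 2.1.

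*Suppose that $K\not\subset U$.* Write $K=\langle p,z\rangle$ with $p\in U$ and $\ell(z)=1$. The zero locus of $\phi$ has codimension at least $2$, so it contains no divisor of the general $P$ other than $U$. Hence, after rescaling $p$, for $v\in P$ we have
$$\phi(v)=\ell(v)^{k-1}\,p\wedge(v-\ell(v)z),\qquad\alpha(v)=-\ell(v)^k\,v\wedge p\wedge z.\tag{2.6}$$
If $k=1$ then $\phi|_U=p\wedge(\cdot)$. The point $[p]$ is then independent of $P$ and lies on all planes of $\Theta$, which we excluded. So $k\ge2$.

The adjugate of $\psi$ is a global section of $\mathcal A\otimes L(6)$. By (2.3) it is divisible by $t^{n-e}$, and the coefficient of $t^{n-e}$ is
$$\pm\frac{f_0(v)}{B_v(\alpha(v))}\ \alpha(v)\otimes\alpha(v).$$
This expression is therefore polynomial in $v$. Since $\alpha(v)$ vanishes only in codimension at least $2$, the quotient $g(v):=f_0(v)/B_v(\alpha(v))$ is a polynomial.

Let $W$ be a general plane of the pencil. By Step 2 and (2.6), the restriction of $B_v(\alpha(v))$ to $W$ is a polynomial divisible by $\ell^{2k}$. So $\ell^{2k}$ divides $f_0|_W$. Now (2.5) gives $m\ge2k\ge4$. ∎

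### 2.6 Wrapping it up

*Proof of Theorem 2.1.* We apply Morin's theorem to $\Theta$.

In case (s) the planes of $\Theta$ sweep out $\mathbb P(V)$. Families (b), (d), (e) and (f) sweep out hypersurfaces, so $\Theta$ lies in a family of type (a) or (c). Propositions 2.5 and 2.6 give the result.

In case (q), a general plane meets a member of $\Theta$ in a line. The planes meeting a given plane in a line form a $5$-dimensional family, so $\dim\Theta\ge4$. This rules out (d), (e) and (f). Type (c) is also impossible, since it would force a general plane to meet the fixed plane. Type (a) is covered by Proposition 2.5.

Type (b) reduces to type (a) through the isomorphism $\bigwedge^3V\cong\bigwedge^3V^\vee$, which carries $S_U$ to $S_{\mathrm{Ann}\,U}$. ∎

## 3 The triple quadric

### 3.1 The main result of the section

Throughout this section we are in case (s).

**Proposition 3.1.** *If $Y_A$ is a semistable sextic equivalent to $3\mathcal Q$, then $A$ is equivalent to $A_+$.*

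Note that $A$ is semistable, because $\Phi$ is linear and equivariant. We first treat lagrangians with $\dim\Theta_A\ge2$, and then reduce to that case.

### 3.2 Lagrangians with many planes

**Lemma 3.2.** *Proposition 3.1 holds if $\dim\Theta_A\ge2$.*

*Proof.* Invariants of sextics pull back to invariants of lagrangians, so we may replace $A$ by an equivalent lagrangian. The polystable sextics $2\mathcal V_2$ and $3\mathcal Q$ are inequivalent. By Proposition 1.3 we may therefore assume that $A=A_{\mathbf x}$.

The group $\mathrm{SO}(\kappa)$ fixes $\omega_{A_{\mathbf x}}$. It acts on $V=V'\oplus V''$ through $H=\mathrm{SO}(V')\times\mathrm{SO}(V'')$, where $V'$ and $V''$ are orthogonal planes. Write $q=q'+q''$ accordingly.

If $v=y\wedge y'\neq0$, then $S^2\langle y,y'\rangle\subset A_+\cap F_v$. Hence $\dim A_{\mathbf x}\cap F_v\ge2$ for every $[v]\in\mathcal Q$. It follows that
$$\Phi(\omega_{A_{\mathbf x}})=q^2(aq'+bq''),$$
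where $(a,b)$ depends linearly on $(x_0,x_1)$. This linear map is injective, since all $A_{\mathbf x}$ are semistable and so $Y_{A_{\mathbf x}}\neq\mathbb P(V)$ by [OG3, Cor. 2.4.6]. Thus $a=b$ only for $A_+$.

Up to finite index, the normalizer of $H$ is generated by $H$ and the one-parameter subgroup of $\sigma_{V',V''}$. Each of the sextics above has $\sigma_{V',V''}$-weights of both signs, so it is polystable by Luna's criterion. It is therefore equivalent to $3\mathcal Q$ only if it is a triple quadric, that is, only if $a=b$. ∎

**Lemma 3.3.** *If the tangent cone of $Y_A$ at $[v]$ is a triple hyperplane, then $[v]$ lies on a plane of $\Theta_A$.*

*Proof.* Suppose not. By Proposition 1.2, $\dim A\cap F_v=3$ and $\det\varphi_u=\ell(u)^3$ for a linear form $\ell$. Fix $u_0$ with $\ell(u_0)=1$, and take $u$ general in $\ker\ell$. Then $\det(s\varphi_{u_0}+\varphi_u)=s^3$. So the endomorphism $\eta=\varphi_{u_0}^{-1}\varphi_u$, which is self-adjoint for $\varphi_{u_0}$, is nilpotent.

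The kernel of $\eta$ contains a non-zero $\varphi_{u_0}$-isotropic vector. This is clear if $\eta=0$, and otherwise any non-zero vector of $\ker\eta\cap\operatorname{im}\eta$ will do. By Bertini's theorem, every $\varphi_{u'}$ with $u'\in\ker\ell$ vanishes on $\ker\varphi_u=\ker\eta$. We have found a common zero of all the forms, contradicting Proposition 1.2. ∎

### 3.3 The axis of a semistable exceptional limit

Let $(A,D)\in\Gamma$ be exceptional, with $D$ semistable. Items (1) and (2) of Theorem 2.1 would make $D$ unstable, so Item (3) holds. By (1.3), the leading form $(u\wedge\phi(\bar v))^3$ is semistable and equivalent to $D$. In particular it is not a cone. Thus
$$\phi\text{ is an isomorphism, and }D\text{ is equivalent to }3\mathcal Q.\tag{3.1}$$
We call a plane $U$ as in Item (3) an *axis* of $(A,D)$.

**Lemma 3.4.** *The axis $U$ is unique, and it depends continuously on $(A,D)$. For every complement $U'$ of $U$ we have $\mu(A,\sigma_{U,U'})>0$.*

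*Proof.* Over a dense open subset of $\mathbb P(V)$ the spaces $A\cap F_v$ form a non-zero vector bundle. The computation in Lemma 2.3, done over $\mathbb C$, shows that their elements are decomposable. They give an irreducible family of pairwise incident planes sweeping out $\mathbb P(V)$.

For any axis $U$, this family contains the general plane $W_v$ with Plücker vector $v\wedge\phi(\bar v)$. These planes have no common point, by (3.1). So by Morin's theorem, all planes of the family meet a fixed plane $U_0$ in at least a line.

Suppose that $U\neq U_0$. Two lines in $\mathbb P(W_v)$ meet, so $U\cap U_0\ne0$ and $U+U_0\ne V$. For general $v$ we then have $W_v\not\subset U+U_0$. This forces $W_v\cap U=W_v\cap U_0=U\cap U_0$. But $W_v\cap U$ varies with $v$ by (3.1), a contradiction. Hence every axis equals $U_0$.

Among triples $(A,D,U)$ with $D$ semistable, Item (3) is a closed condition, because the multiplicity cannot jump to $4$. Uniqueness and compactness of $\mathrm{Gr}(3,V)$ now give continuity.

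Finally, the vectors $v\wedge\phi(\bar v)$ span the sum of $\bigwedge^3U$ and a $6$-dimensional subspace of $\bigwedge^2U\otimes U'$. These summands have weights $3$ and $1$. Since $A\subset(\bigwedge^3U)^\perp$, the remaining three weights of $A$ are at least $-1$. So $\mu(A,\sigma_{U,U'})\ge3+6-3>0$. ∎

**Lemma 3.5.** *Let $f=\Phi(\omega_A)$ be semistable, and let $\lambda=-\sigma_{U,U'}$. Suppose that $\mu(f,\lambda)=0$, and that $(A_\lambda,V(f_\lambda))$ is exceptional with axis $U$. Then $\dim\Theta_A\ge2$.*

*Proof.* The form $f_\lambda$ has bidegree $(3,3)$ on $U\times U'$, so it equals its leading form along $\mathbb P(U)$. Thus, up to a scalar,
$$f(u+u')=(u\wedge\phi(u'))^3+(\text{terms of degree}\ge4\text{ in }u).$$
At every point of $\mathbb P(U')$ the tangent cone of $Y_A$ is a triple hyperplane. By Lemma 3.3, the planes of $\Theta_A$ cover $\mathbb P(U')$. It suffices to show that each of them meets $\mathbb P(U')$ in at most one point.

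Suppose that $W\in\Theta_A$ and $\dim W\cap U'\ge2$. Then $W_\lambda\in\Theta_{A_\lambda}$ has Plücker vector $u_1'\wedge u_2'\wedge y$, with $u'_1,u_2'\in U'$ and with $y$ in $U'$ or in $U$. Since $\phi$ is an isomorphism, in neither case is this vector orthogonal to all the vectors $v\wedge\phi(\bar v)\in A_\lambda$. This contradicts the isotropy of $A_\lambda$. ∎

### 3.4 An extremal grading

*Proof of Proposition 3.1.* We may assume that $A$ is polystable. By Lemma 3.2 it is enough to prove that $\dim\Theta_A\ge2$.

Put $f=\Phi(\omega_A)$. Let $H$ be a maximal torus of the stabilizer of $A$, and let $\mathfrak h$ be the real span of its cocharacters. Since $A$ is semistable, $H$ fixes $\omega_A$ and $f$. Let $C$ be the set of non-zero gradings $\lambda$ which commute with $H$, are orthogonal to $\mathfrak h$, and satisfy $\mu(f,\lambda)=0$.

Suppose first that $C$ is empty. By the Hilbert–Mumford criterion for closed orbits [Ke], the orbit of $f$ under the centralizer of $H$ is closed. By Luna's criterion $f$ is polystable, so $Y_A$ is a triple quadric. Lemma 3.3 shows that the planes of $\Theta_A$ cover this quadric. Hence $\dim\Theta_A\ge2$.

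From now on $C\ne\emptyset$. For $\lambda\in C$ we have
$$\mu(A,\lambda)<0.\tag{3.2}$$
Otherwise $A_\lambda$ would lie in the orbit of $A$ and be fixed by both $H$ and $\lambda$, contrary to the maximality of $H$.

Since $\mu(f,\lambda)=0$, inequality (3.2) implies that $\Phi$ kills $(\omega_A)_\lambda$. So $(A_\lambda,V(f_\lambda))\in\Gamma$ is exceptional, and $f_\lambda$ is semistable. Let $U(\lambda)$ be its axis. By uniqueness, $U(\lambda)$ is invariant under $H$ and $\lambda$. Put
$$h(\lambda):=\mathrm{tr}\big(\lambda|_{U(\lambda)}\big).$$
Suppose that $\nu$ commutes with $\lambda$, and that $\lambda+\epsilon\nu\in C$ for small $\epsilon>0$. Then (1.2) and the continuity of the axis give
$$U(\lambda+\epsilon\nu)=U(\lambda)_\nu.\tag{3.3}$$

**Claim 3.6.** *The function $h(\lambda)/\|\lambda\|$ attains a maximum on $C$.*

*Proof of the claim.* Fix a maximal torus of $\mathrm{SL}(V)$ containing $H$, and let $\mathfrak t$ be the space of its gradings orthogonal to $\mathfrak h$. Every element of $C$ lies in $g\mathfrak tg^{-1}$ for some $g$ centralizing $H$.

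Divide $\mathfrak t$ into finitely many relatively open polyhedral cones, on each of which the ordering of the weights of $\bigwedge^{10}(\bigwedge^3V)\oplus S^6V^\vee$ is constant. Note that zero is one of these weights. For each $g$, the set $C\cap g\mathfrak tg^{-1}$ is a union of conjugates of these cones, and it is closed in $g\mathfrak tg^{-1}\setminus\{0\}$.

Let $c$ be one of the cones in this union. The pair $(A_\lambda,f_\lambda)$ is constant on $c$, and so is its axis. Hence $h|_c$ is the restriction of a weight $\chi$ of $\bigwedge^3V$. If $0\ne\lambda\in\bar c$ and $\nu\in c$, then $\lambda+\epsilon\nu\in c$. The trace of $\lambda$ is the same on $U(\lambda)$ and on $U(\lambda)_\nu$, so (3.3) gives $h(\lambda)=\chi(\lambda)$.

Up to conjugation there are only finitely many pairs $(c,\chi)$. So the set of values of $h(\lambda)/\|\lambda\|$ is a finite union of compact sets. This proves the claim.

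Let $\lambda$ realize the maximum, and put $U=U(\lambda)$. Choose a complement $U'$ invariant under $H$ and $\lambda$. Let $\sigma=\sigma_{U,U'}$, and let $\nu$ be the orthogonal projection of $\sigma$ to $\mathfrak h^\perp$. The space $\mathfrak h$ kills $f_\lambda$ and $(\omega_A)_\lambda$. So (1.3) and Lemma 3.4 give
$$\mu(f_\lambda,\nu)=\mu(f_\lambda,\sigma)=0,\qquad\mu(A_\lambda,\nu)=\mu(A_\lambda,\sigma)>0.\tag{3.4}$$
In particular $\nu\ne0$. By (1.2) and (3.3), for small $\epsilon\ge0$ the grading $\lambda'=\lambda+\epsilon\nu$ belongs to $C$ and has $U(\lambda')=U$. Therefore
$$\frac{h(\lambda')}{\|\lambda'\|}=\frac{\mathrm{tr}(\lambda'\sigma)}{2\|\lambda'\|}=\frac{\mathrm{tr}(\lambda'\nu)}{2\|\lambda'\|}.$$
This is a positive constant times the cosine of the angle between $\lambda+\epsilon\nu$ and $\nu$. It increases strictly with $\epsilon$ unless $\lambda$ is a multiple of $\nu$. By maximality $\lambda=s\nu$, and comparing (3.2) with (3.4) shows that $s<0$.

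Since $\sigma-\nu\in\mathfrak h$, the gradings $\lambda$ and $-\sigma$ give the same limits of $A$ and $f$, and $\mu(f,-\sigma)=0$. Lemma 3.5 yields $\dim\Theta_A\ge2$. ∎

## 4 Proof of the main results

### 4.1 Finiteness and semistability

We return to both cases (s) and (q). Let $\mathcal E\subset|\mathcal O_G(d)|$ be the image of $\Gamma$, and put $\mathfrak E:=\mathcal E/\!/\mathrm{SL}(V)$. Define
$$\mathfrak E^\circ:=\mathfrak E\setminus\{[3\mathcal Q]\}\ \text{ in case (s)},\qquad\mathfrak E^\circ:=\mathfrak E\ \text{ in case (q)}.$$
Let $\mathcal E^\circ\subset\mathcal E^{ss}$ be the preimage of $\mathfrak E^\circ$, and let $\mathbb L^\circ$ be the set of $A$ with $D_A\in\mathcal E^\circ$.

The set $\mathbb L^\circ$ is a union of non-vanishing loci of invariants. So it is the preimage in $\mathbb{LG}^{ss}$ of an open subset $\mathfrak M^\circ\subset\mathfrak M$.

It is not empty. In case (s) it contains $A_k$. In case (q) it contains $A_+$, as follows. The Hodge star exchanges $S_{V'}$ and $S_{V''}$, where $V',V''$ are as in Lemma 3.2. So $A_+\cap S_{V'}=0$, and $\Phi(\omega_{A_+})\ne0$. This section is $\mathrm{SO}(q)$-invariant, hence polystable by Luna's criterion.

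**Proposition 4.1.** *The maps $\mathbb L^\circ\to\mathcal E^\circ$ and $\mathfrak M^\circ\to\mathfrak E^\circ$ are finite and surjective.*

*Proof.* By Theorem 2.1 and (3.1), no exceptional point of $\Gamma$ lies over $\mathcal E^\circ$. Hence the preimage of $\mathcal E^\circ$ in $\Gamma$ is identified with $\mathbb L^\circ$, and the first map is proper and surjective. It is also affine, being induced by the linear projection $\Phi$. So it is finite. Since $\mathrm{SL}(V)$ is reductive, the induced map of quotients is finite too. ∎

**Proposition 4.2.** *If $A$ is semistable, then $D_A$ is a semistable divisor. The resulting morphism $\mathfrak M\to\mathfrak E$ is finite.*

*Proof.* Let $\widetilde{\mathfrak E}$ be the normalization of $\mathfrak E$ in the function field of $\mathfrak M$. It is a normal projective variety of dimension $20$. Since $\mathfrak M^\circ$ is normal, Proposition 4.1 identifies $\mathfrak M^\circ$ with the complement of a finite set in $\widetilde{\mathfrak E}$.

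Choose $k>0$ such that $\mathcal O_{\mathcal E}(k)$ descends to an ample line bundle $\mathcal L$ on $\mathfrak E$. Since $\Phi$ is linear, the pull-back of $\mathcal L$ to $\mathbb L^\circ$ is the $k$-th power of the Plücker bundle.

Let $J$ be an invariant of $\mathbb{LG}$ of degree $jk>0$. It defines a section of $\mathcal L^j$ over $\mathfrak M^\circ$, which extends to $\widetilde{\mathfrak E}$ by normality. The map $\widetilde{\mathfrak E}\to\mathfrak E$ is finite, so this section is integral over the ring of invariants of $H^0(\mathcal O_G(d))$. We get an identity
$$J(\omega_A)^N+\sum_{i=1}^N c_i\big(\Phi(\omega_A)\big)\,J(\omega_A)^{N-i}=0,$$
where $c_i$ is an invariant of degree $ijk$. The identity holds on $\mathbb L^\circ$, and hence on all of $\mathbb{LG}$.

If $\Phi(\omega_A)$ is zero or unstable, it follows that every such $J$ vanishes at $\omega_A$. So $A$ is unstable. This proves the first assertion. The morphism $\mathfrak M\to\mathfrak E$ pulls $\mathcal L$ back to an ample line bundle, so it is finite. ∎

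### 4.2 Wrapping it up

*Proof of Theorems 0.1 and 0.4.* If $D_A$ is semistable, so is $A$, because invariants pull back under $\Phi$. The converse is Proposition 4.2.

A finite equivariant map preserves dimensions of orbits and sends closed orbits to closed orbits. The preimage of a closed orbit is a finite union of orbits of equal dimension, so each of them is closed. By Proposition 4.1, a lagrangian $A\in\mathbb L^\circ$ is therefore polystable, or stable, exactly when $D_A$ is. In case (q) we have $\mathbb L^\circ=\mathbb{LG}^{ss}$, and Theorem 0.4 follows.

In case (s), let $A\in\mathbb{LG}^{ss}\setminus\mathbb L^\circ$. Then $Y_A$ is equivalent to $3\mathcal Q$, and by Proposition 3.1 $A$ is equivalent to $A_+$. So neither $A$ nor $Y_A$ is stable. If $A$ is polystable, it lies in the orbit of $A_+$, and $Y_A$ is a smooth quadric taken three times, which is polystable. If $Y_A$ is polystable, it is a triple quadric. This completes the proof of Theorem 0.1. ∎

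*Proof of Corollary 0.2.* The morphism is finite and $\mathfrak M$ is normal, so it remains to prove generic injectivity. For general $A$, the map $X_A\to Y_A$ restricts to the universal cover of the smooth locus of $Y_A$ [DK, Appendix B]. So $Y_A$ determines the double cover. The double cover determines the orbit of $A$ by [OG3, Prop. 1.2.1]. ∎

*Proof of Theorem 0.3.* Choose $(A,Y)\in\Gamma$ lying over $Y$. Since $Y$ is not an EPW-sextic, this point is exceptional, and Theorem 2.1 applies. A cone is unstable, and by (1.3) a sextic of multiplicity at least $3$ along a plane is not stable. ∎

### 4.3 The exceptions occur

**Remark 4.3.** Choose $y_0\in E$ and $\xi\in E^\vee$ with $\xi(y_0)=1$. Consider the pencil
$$A(s):=\mathrm{Ann}(\xi^2)\oplus\langle y_0^2+s\,\xi^2\rangle,\qquad A(0)=A_+ .$$
For every $0\neq y\in\ker\xi$, the set $\Theta_{A(\infty)}$ contains the pencil of planes spanned by $\bigwedge^2\ker\xi$ and $y\wedge E$. These planes sweep out $\mathbb P(V)$, so $\Phi(\omega_{A(\infty)})=0$. By linearity, $Y_{A(s)}=3\mathcal Q$ for all $s\in\mathbb C$.

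The only lagrangians in the orbit of $A_+$ with sextic $3\mathcal Q$ are $A_+$ and $A_-$. So for $s\ne0$ the lagrangian $A(s)$ is equivalent to $A_+$ but is not polystable, although its sextic is. Thus the exception in Theorem 0.1(3) is necessary. The point $(A(\infty),3\mathcal Q)\in\Gamma$ shows that Item (3) of Theorem 2.1 is necessary as well.

**Remark 4.4.** The inequivalent lagrangians $A_k$ and $A_h$ have the same sextic. So in case (s) the map $\mathfrak M\to\mathfrak E$ is not injective, and $\mathfrak E$ is not normal.
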